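# Time-averaged fluctuations in the current and energy densities around a flux carrying cosmic string

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-averaged current and energy densities of a charged scalar field around a straight cosmic string with magnetic flux. For a thin string, a massless field and a Lorentzian average, we obtain the vacuum variances in closed form for every flux, deficit angle and averaging time $\tau$. The ratio of the variance to the mean-squared value, earlier found to be of order unity without averaging, decreases monotonically to zero whenever the mean is non-zero. For non-integer flux and a core of arbitrary structure, we then determine the limiting probability distribution at large $\tau$. The fluctuations are of order $\tau^{-2-2\nu}$, where $\nu$ depends only on the total flux and deficit angle. Except at half-integer flux, the fluctuations at all points become multiples of a single non-Gaussian random variable that is bounded below. The result extends to masses and temperatures of order $1/\tau$. At a fixed non-zero temperature, the fluctuations around a thin string are instead Gaussian and of order $\tau^{-1/2}$.

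## I. INTRODUCTION

Semiclassical gravity replaces the stress-energy operator by its mean value, and it is natural to ask how well the mean represents the outcome of a measurement. Kuo and Ford proposed the ratio $\Delta$ of the variance to the mean-squared value as a test [1]. Phillips and Hu argued that this ratio must be studied as a function of a probing scale, and did so for the Minkowski and Casimir vacua [2]. For time averages in the Minkowski vacuum, Fewster, Ford and Roman went beyond the variance and studied the probability distribution through its moments [3].

The mean values around a flux carrying cosmic string are well understood, both for a thin string [4,5] and for a cylindrically symmetric core [6]. Their fluctuations were considered by Sriramkumar [7]. For a massless field around a thin string, he evaluated regularized variances at a single spacetime point, found $\Delta$ to be generically of order unity, and concluded that the fluctuations are large. He left open the effects of smearing and of a mass. We know of no later work that settles these questions.

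Our aim is to answer them for averages over time, and to go from the variance to the distribution. We first obtain exact variances around a thin string, which contain the vacuum results of Ref. [7] as a finite part. Our main result, the theorem of Sec. V, gives the limiting distribution of the current, the energy density and their linear combinations around a string with any core. It also implies that the optimal lower bound on the averaged energy density has an anomalous dependence on $\tau$.

Some ingredients have counterparts elsewhere. An operator of dimension $1+\nu$ is known to govern a free field near a conformal monodromy defect [8,9]. Low energy expansions for magnetic Laplacians on the plane are given in Refs. [10,11]. Our limit theorem is a quantum analogue of the non-central limit theorems for Gaussian fields [12], and we use the method of Ref. [13] for lower bounds.

The plan is as follows. Section II gives the two-point functions and mean values, Sec. III the variances, and Sec. IV the ratio $\Delta$. Section V treats the distribution, and Sec. VI contains a brief discussion. Two technical steps are carried out in the appendices.

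We set $\hbar=c=1$ and write $\hat f(\omega)=\int f(t)e^{i\omega t}dt$ and $\omega_\pm=\max(\pm\omega,0)$. The letter $C$ denotes constants that may change from line to line.

## II. TWO-POINT FUNCTIONS AND MEAN VALUES

Consider the line element $ds^2=dt^2-dz^2-d\ell^2$, where $d\ell^2$ is the metric of a connected surface. Outside a compact core $\Sigma_0$, that is, for $\rho\ge R$, we assume that

$$d\ell^2=d\rho^2+\alpha^2\rho^2d\phi^2,\qquad D_\phi=\partial_\phi+i\gamma. \tag{2.1}$$

The deficit angle is $2\pi(1-\alpha)$, and $\gamma\in[0,1)$ is the fractional part of the flux in units of the flux quantum. Inside the core, the transverse metric and the axial magnetic field are arbitrary and smooth, apart from finitely many conical points that may carry flux. This covers thick strings of any cross section and bundles of parallel strings. By the *thin string* we mean the case in which Eq. (2.1) holds for all $\rho>0$. We define

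$$k_l=\frac{l+\gamma}{\alpha},\qquad \nu_l=|k_l|,\qquad \nu=\min_{l\in\mathbb Z}\nu_l=\frac{\min(\gamma,1-\gamma)}{\alpha}. \tag{2.2}$$

The minimally coupled complex field obeys $(\partial_t^2-\partial_z^2+\mathcal H+m^2)\Phi=0$, where $\mathcal H$ is the Friedrichs extension of $-D_jD^j$. The state is the vacuum, or the thermal state at temperature $\beta^{-1}$ and zero chemical potential. Its energy and current densities are

$$\varepsilon=|\partial_t\Phi|^2+|\partial_z\Phi|^2+|D_1\Phi|^2+|D_2\Phi|^2+m^2|\Phi|^2,\qquad j=ie\left[\Phi^\dagger D_2\Phi-(D_2\Phi)^\dagger\Phi\right]. \tag{2.3}$$

Here $D_1,D_2$ refer to an orthonormal frame, with $D_1=\partial_\rho$ and $D_2=D_\phi/(\alpha\rho)$ outside the core.

To treat these together, let $X(t)$ be a finite column with entries chosen from $\Phi$, $D_j\Phi$, $\partial_t\Phi$, $\partial_z\Phi$ and $m\Phi$. The entries are evaluated at fixed regular points of the plane $z=0$. We enlarge $R$ so that these points lie in the interior of $\Sigma_0$. Our observables are $Q=X^\dagger MX$, with $M$ a Hermitian matrix.

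The non-vanishing two-point functions are

$$\langle X_a(t)X_b^\dagger(0)\rangle=\int e^{-i\omega t}d\mu^+_{ab}(\omega),\qquad \langle X_b^\dagger(t)X_a(0)\rangle=\int e^{-i\omega t}d\mu^-_{ab}(\omega). \tag{2.4}$$

Let $E_{ab}(d\lambda)$ be the kernel of the spectral measure of $\mathcal H$, evaluated at the points, and with the transverse derivatives, that belong to $X_a$ and $X_b$. The mode expansion gives the positive matrix measures

$$\int\chi\,d\mu^\pm_{ab}=\int\frac{dk}{2\pi}\int E_{ab}(d\lambda)\sum_{\omega\in\{\Omega,-\Omega\}}\frac{\chi(\omega)\,d_a^\pm\,\overline{d_b^\pm}}{2\Omega\,|1-e^{-\beta\omega}|},\qquad \Omega=\sqrt{\lambda+k^2+m^2}. \tag{2.5}$$

The factor $d_a^\pm$ is $\mp i\omega$ for $\partial_t\Phi$, $ik$ for $\partial_z\Phi$, $m$ for $m\Phi$, and $1$ otherwise. In the vacuum, $|1-e^{-\beta\omega}|^{-1}$ becomes the step function.

Suppose that $\gamma\neq0$. The minimum in Eq. (2.2) is then attained for $r$ values of $l$, where $r=2$ if $\gamma=1/2$ and $r=1$ otherwise. For each of them there is a unique solution $h_i$ of $D_jD^jh_i=0$ that lies locally in the form domain of $\mathcal H$ and satisfies

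$$h_i=\rho^\nu e^{il\phi}+\sum_n c_n\,\rho^{-\nu_n}e^{in\phi}\qquad(\rho\ge R). \tag{2.6}$$

For the thin string, the $c_n$ vanish. Let $h_{ia}$ be the value of $h_i$, or of its transverse derivative, that belongs to $X_a$. In App. A we show that, for any core,

$$\frac{E_{ab}(d\lambda)}{d\lambda}=\frac{(\lambda/4)^\nu}{4\pi\alpha\,\Gamma(1+\nu)^2}\left[\sum_{i=1}^r h_{ia}\overline{h_{ib}}+o(1)\right]\qquad(\lambda\to0), \tag{2.7}$$

$$\operatorname{tr}E([0,\lambda])\le C\lambda^{1+\nu}(1+\lambda)^4\qquad(\lambda>0). \tag{2.8}$$

For the thin string and $m=0$, the vacuum two-point function is known for all $\gamma$ [5,7]. At imaginary time separation $t=-is$ and axial separation $z$, it reads

$$G=\sum_l\frac{e^{il(\phi_1-\phi_2)}e^{-\nu_l\eta}}{8\pi^2\alpha\rho_1\rho_2\sinh\eta},\qquad \cosh\eta=1+v=\frac{\rho_1^2+\rho_2^2+s^2+z^2}{2\rho_1\rho_2}. \tag{2.9}$$

We need two geometric series, regarded as functions of $v$:

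$$F=\sum_l\frac{e^{-\nu_l\eta}}{8\pi^2\alpha\sinh\eta}=\frac{\cosh[(1-2\gamma)\eta/2\alpha]}{8\pi^2\alpha\,\sinh\eta\,\sinh(\eta/2\alpha)},$$

$$\tilde F=\sum_l\frac{k_le^{-\nu_l\eta}}{8\pi^2\alpha\sinh\eta}=\frac{-1}{8\pi^2\alpha\sinh\eta}\,\frac{d}{d\eta}\,\frac{\sinh[(1-2\gamma)\eta/2\alpha]}{\sinh(\eta/2\alpha)}. \tag{2.10}$$

The renormalized mean values are [4,5,7]

$$\langle j\rangle=-\frac{e\,\mathcal C}{12\pi^2\alpha\rho^3},\qquad \langle\varepsilon\rangle=\frac{\mathcal A-\mathcal B}{720\pi^2\rho^4}, \tag{2.11}$$

where

$$\mathcal A=1-\frac{1-30\gamma^2(1-\gamma)^2}{\alpha^4},\qquad \mathcal B=20\left[1-\frac{1-6\gamma(1-\gamma)}{\alpha^2}\right],\qquad \mathcal C=\frac{\gamma(1-\gamma)(1-2\gamma)}{\alpha^2}.$$

## III. FOUR-POINT FUNCTIONS AND FLUCTUATIONS

By a *sampling function* we mean $f=g^2$, with $\int f\,dt=1$, where $g\ge0$ is smooth, $g=O(1/|t|)$, and

$$|g^{(n)}|\le C_{n,\theta}\,g^\theta\qquad\text{for all }n\text{ and all }0<\theta<1. \tag{3.1}$$

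The Lorentzian, the Gaussian and the compactly supported bump $\exp[-1/(1-t^2)]$ qualify after normalization. All derivatives of $f$ are integrable, so $\hat f$ decreases faster than any power. All derivatives of $g$ are square integrable.

The fluctuation of $Q$, averaged over a time $\tau$, is

$$\delta Q_\tau=\int\frac{dt}{\tau}\,f(t/\tau)\,{:}X^\dagger MX{:}(t). \tag{3.2}$$

The colons denote normal ordering with respect to the state itself, which subtracts the mean. Renormalization changes $Q$ by a number and therefore does not affect $\delta Q_\tau$. Wick's theorem gives

$$\langle\delta Q_\tau^2\rangle=\iint|\hat f(\tau\omega+\tau\omega')|^2\operatorname{tr}\left[M\,d\mu^+(\omega)\,M\,d\mu^-(\omega')\right]. \tag{3.3}$$

This expression needs no further subtraction. The measure in it is positive, because $\operatorname{tr}(MAMB)\ge0$ for $A,B\ge0$.

For the Lorentzian $f=1/[\pi(1+t^2)]$ we have $\hat f=e^{-|\omega|}$. In the vacuum, Eq. (3.3) then factorizes:

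$$\langle\delta Q_\tau^2\rangle=\operatorname{tr}(MG^+MG^-),\qquad G^\pm=\int e^{-2\tau\omega}d\mu^\pm(\omega). \tag{3.4}$$

For the thin string and $m=0$, the entries of $G^\pm$ are derivatives of Eq. (2.9) at $s=2\tau$, $z=0$, $\phi_1=\phi_2$ and $\rho_1=\rho_2=\rho$. At this point

$$v=2\tau^2/\rho^2,\qquad \sinh(\eta/2)=\tau/\rho, \tag{3.5}$$

and

$$\rho\,\partial_{\rho_1}v=\rho\,\partial_{\rho_2}v=-v,\qquad \rho^2\partial_{\rho_1}\partial_{\rho_2}v=v-1,\qquad \rho\,\partial_sv=\sqrt{2v},\qquad \rho^2\partial_s^2v=\rho^2\partial_z^2v=1.$$

Label the derivatives of $\Phi$ by their directions, and let a prime denote $d/dv$. We find $G_{\Phi\Phi}=F/\rho^2$, $G_{\Phi\phi}=-i\tilde F/\rho^3$ and, for the derivatives, $G_{aa}=P_a/\rho^4$, where

$$\begin{aligned}P_t&=F'+2vF'', & P_\rho&=F+(3v-1)F'+v^2F'',\\ P_z&=-F', & P_\phi&=F+3(1+v)F'+v(v+2)F''.\end{aligned} \tag{3.6}$$

The last of these follows from $k_l^2e^{-\nu_l\eta}=\partial_\eta^2e^{-\nu_l\eta}$. The mixed entries containing $z$ vanish, and the others obey

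$$\rho^4|G_{\rho\phi}|=|(v\tilde F)'|,\qquad \rho^4|G_{t\rho}|=\sqrt{2v}\,|(vF)''|,\qquad \rho^4|G_{t\phi}|=\sqrt{2v}\,|\tilde F'|.$$

The matrix $G^-$ differs from $G^+$ only in the sign of the mixed entries containing $t$. Equation (3.4) therefore yields

$$\langle\delta j_\tau^2\rangle=\frac{2e^2}{\rho^6}\left(FP_\phi+\tilde F^2\right), \tag{3.7}$$

$$\langle\delta\varepsilon_\tau^2\rangle=\frac1{\rho^8}\left\{P_t^2+P_z^2+P_\rho^2+P_\phi^2+2[(v\tilde F)']^2-4v[(vF)'']^2-4v(\tilde F')^2\right\}. \tag{3.8}$$

These expressions are exact for all $\alpha$, $\gamma$ and $\tau/\rho$.

They can be checked in two ways. In Minkowski space, $F=1/(8\pi^2v)$ and $\tilde F=0$, so that $\langle\delta\varepsilon_\tau^2\rangle=3/(4\pi\tau^2)^4$. This is twice the value for a real field given in Ref. [3], as it should be.

Next, subtract $1/(8\pi^2v)$ from $F$ and set $v=0$. Then

$$F=-\frac{\mathcal B}{960\pi^2},\qquad F'=\frac{2\mathcal A+\mathcal B}{2880\pi^2},\qquad \tilde F=\frac{\mathcal C}{24\pi^2\alpha},$$

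and Eq. (3.8) becomes

$$(1440\pi^2\rho^4)^{-2}\left[12\mathcal A^2+6\mathcal{AB}+\tfrac92\mathcal B^2+7200\,\mathcal C^2/\alpha^2\right].$$

This is the result of Ref. [7]. Equation (3.7) likewise gives the result of that paper for the coordinate component $\alpha\rho j$. The subtraction does not preserve positivity, which explains the zeros and poles of $\Delta_j$ found there.

## IV. MAGNITUDE OF FLUCTUATIONS

The ratio of Ref. [1], evaluated for the averaged operator, is

$$\Delta_Q(\tau)=\frac{\langle\delta Q_\tau^2\rangle}{\langle\delta Q_\tau^2\rangle+\langle Q\rangle^2}. \tag{4.1}$$

We assume that $\langle Q\rangle\ne0$. For the Lorentzian average in the vacuum, Eq. (3.3) is the Laplace transform of a positive measure on $\omega+\omega'>0$. Hence $\Delta_j$ and $\Delta_\varepsilon$ decrease strictly to zero as $\tau$ grows, for any core and mass. For $m>0$, the measure is supported on $\omega+\omega'\ge2m$, and the variance is $O(e^{-4m\tau})$.

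Return to the massless field around the thin string. As $\tau\to0$, the variances (3.7) and (3.8) approach their divergent Minkowski values, so $\Delta\to1$. For $\tau\gg\rho$ and $\gamma\ne0,1/2$, a single term dominates each series in Eq. (2.10):

$$F\simeq\frac{(\rho/2\tau)^{2+2\nu}}{4\pi^2\alpha},\qquad |\tilde F|\simeq\nu F,\qquad P_\rho\simeq P_\phi\simeq|(v\tilde F)'|\simeq\nu^2F.$$

The other terms in Eq. (3.8) are smaller by a factor of order $1/v$ or less. It follows that

$$\langle\delta j_\tau^2\rangle\simeq\frac{e^2\nu^2}{4\pi^4\alpha^2\rho^6}\left(\frac{\rho}{2\tau}\right)^{4+4\nu},\qquad \langle\delta\varepsilon_\tau^2\rangle\simeq\frac{\nu^4}{4\pi^4\alpha^2\rho^8}\left(\frac{\rho}{2\tau}\right)^{4+4\nu}, \tag{4.2}$$

$$\Delta_j\simeq\left(\frac{6\nu}{\mathcal C}\right)^2\left(\frac{\rho}{2\tau}\right)^{4+4\nu},\qquad \Delta_\varepsilon\simeq\left[\frac{360\,\nu^2}{\alpha(\mathcal A-\mathcal B)}\right]^2\left(\frac{\rho}{2\tau}\right)^{4+4\nu}. \tag{4.3}$$

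At $\gamma=1/2$, both variances in Eq. (4.2) are doubled and the mean current vanishes. For $\gamma=0$ and $\alpha<1$, only $P_t$ and $P_z$ survive at leading order, and $\langle\delta\varepsilon_\tau^2\rangle\simeq5/(512\pi^4\alpha^2\tau^8)$.

Thus the fluctuations dominate a short measurement, while a sufficiently long one resolves the vacuum polarization sharply.

## V. DISTRIBUTION OF FLUCTUATIONS

### A. The limiting distribution

Fix $\bar m\in[0,\infty)$ and $\bar\beta\in(0,\infty]$. Let $O(t)$ be the complex Gaussian quantum field on the time axis with $\langle OO\rangle=0$ and

$$\langle O(t)O^\dagger(0)\rangle=\langle O^\dagger(t)O(0)\rangle=\int w(\omega)e^{-i\omega t}d\omega,\qquad w(\omega)=\frac{(\omega^2-\bar m^2)_+^{\nu+1/2}}{4\pi^2\alpha\,\Gamma(2+2\nu)\,|1-e^{-\bar\beta\omega}|}. \tag{5.1}$$

Define

$$W=\int f(t)\,{:}O^\dagger O{:}(t)\,dt. \tag{5.2}$$

Appendix B shows that $W$ is essentially self-adjoint, so it has a unique distribution in the state $|0\rangle$ described by Eq. (5.1). This distribution involves the string only through $\alpha$ and $\nu$.

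The distribution of $\delta Q_\tau$ is defined by the spectral measure of a self-adjoint extension. We allow any extension, including one to a larger Hilbert space, which always exists.

Let $\mathbf h_i$ be the column $X$ evaluated on the static, massless solution $h_i$. Its entries of type $\partial_t\Phi$, $\partial_z\Phi$ and $m\Phi$ are zero. Let $Q_1,\dots,Q_r$ be the eigenvalues of the matrix $\mathbf h_i^\dagger M\mathbf h_j$. For $r=1$, the number $Q_1$ is the classical value $Q[h]$ of the observable on the solution $h$.

**Theorem.** *Let $0<\gamma<1$, and let the core, the observable $Q$ and the sampling function be arbitrary, as defined above. As $\tau\to\infty$ with $m\tau=\bar m$ and $\beta/\tau=\bar\beta$ fixed,*

$$\tau^{2+2\nu}\,\delta Q_\tau\;\longrightarrow\;\sum_{i=1}^rQ_iW_i \tag{5.3}$$

*in distribution and in every moment, where the $W_i$ are independent copies of $W$. The limit is the same for all self-adjoint extensions.*

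The massless vacuum is the case $\bar m=0$, $\bar\beta=\infty$. Convergence of the moments would not be enough for the proof, since moments of averaged quadratic operators can grow too fast for the usual uniqueness criteria [3]. We therefore proceed in three steps.

*Two-point functions.* Put $X^\tau(t)=\tau^{1+\nu}X(\tau t)$, so that

$$A_\tau\equiv\tau^{2+2\nu}\delta Q_\tau=\int f\,{:}X^{\tau\dagger}MX^\tau{:}\,dt.$$

The measures $\mu^{\tau,\pm}$ of $X^\tau$ are given by Eq. (2.5) with three changes:

- $m$ and $\beta$ are replaced by $\bar m$ and $\bar\beta$.
- $E$ is replaced by $E^\tau([0,\lambda])=\tau^{2+2\nu}E([0,\lambda/\tau^2])$.
- The factors $d_a^\pm$ of $\partial_t\Phi$, $\partial_z\Phi$ and $m\Phi$ are divided by $\tau$.

By Eq. (2.7), $E^\tau$ converges on bounded intervals to the leading term of that equation. It also obeys the bound (2.8) uniformly for $\tau\ge1$.

Let $\chi$ be continuous, with

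$$|\chi(\omega)|\le C(1+\omega_+)^{-L}(1+\omega_-)^{L'}, \tag{5.4}$$

where $L$ is sufficiently large and $L'$ is arbitrary. The $k$ integral in Eq. (2.5) is then continuous for $\lambda>0$. It is $O(\lambda^{-1/2})$ at zero and $O(\lambda^{1-L/2})$ at infinity. The uniform bound (2.8) controls both ends, so we may pass to the limit.

Set $(\sqrt\lambda,k)=p(\sin\vartheta,\cos\vartheta)$. The integral over $\vartheta$ and the duplication formula for the gamma function give

$$\int\chi\,d\mu^{\tau,\pm}\longrightarrow\sum_i\mathbf h_i\mathbf h_i^\dagger\int\chi\,w\,d\omega. \tag{5.5}$$

These are the two-point measures of $\sum_i\mathbf h_iO_i$, where the $O_i$ are independent copies of $O$. A unitary rotation of the $O_i$ turns the corresponding limit of $A_\tau$ into $A=\sum_iQ_iW_i$.

*Higher correlations.* Consider the expectation value of a product of factors $A_\tau$ and of fields $X^\tau_a$, $X_a^{\tau\dagger}$ smeared with functions whose Fourier transforms lie in $C_c^\infty$. Wick's theorem expresses it as a finite sum of graphs, with one vertex for each factor and no self-contractions.

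Each line $c$ carries a frequency $\omega_c$, integrated against an entry of $\mu^{\tau,\pm}$. Each vertex $n$ carries a continuous, rapidly decreasing function of $\xi_n$. Here $\xi_n$ is the sum of the frequencies joining the vertex to the left, minus the sum of those joining it to the right.

Cut the product between two neighbouring factors. The frequencies of the lines crossing the cut add up to the sum of the $\xi_n$ to its right. Since every line crosses some cut,

$$(\omega_c)_+\le\sum_n|\xi_n|+\sum_{c'}(\omega_{c'})_-. \tag{5.6}$$

For every $L$, the integrand is therefore bounded by a product of weights of the form (5.4), one for each line. By Eq. (5.5), the measures multiplied by these weights converge weakly, and so do their products. For the off-diagonal entries this follows by polarization. Every such correlation function thus converges to its counterpart for $\sum_i\mathbf h_iO_i$. In particular, all moments of $A_\tau$ converge.

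*Distribution.* We adapt the usual criterion for strong resolvent convergence (Ref. [14], Theorem VIII.25). The functions $h_i$ are linearly independent by Eq. (2.6). By adding to $X$ the values of $\Phi$ at further points, we can make the $\mathbf h_i$ independent. Choose columns $\mathbf y_i$ with $\mathbf y_i^\dagger\mathbf h_j=\delta_{ij}$, and put $O_i^\tau=\mathbf y_i^\dagger X^\tau$.

Fix a non-real $\zeta$ and $\delta>0$. By App. B, there is a polynomial $P$ in the smeared fields $O_i$, $O_i^\dagger$ such that

$$\|(A-\zeta)P|0\rangle-|0\rangle\|<\delta. \tag{5.7}$$

Let $P_\tau$ be the same polynomial in the $O_i^\tau$, $O_i^{\tau\dagger}$. The square of the norm in Eq. (5.7) is a finite sum of correlation functions of the kind just considered. For large $\tau$, the inequality therefore holds with $A_\tau$, $P_\tau$ and the state around the string.

The resolvent of any self-adjoint extension has norm at most $1/|\operatorname{Im}\zeta|$. Hence

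$$\left|\langle(A_\tau-\zeta)^{-1}\rangle-\langle P_\tau\rangle\right|\le\frac{\delta}{|\operatorname{Im}\zeta|},\qquad \left|\langle(A-\zeta)^{-1}\rangle-\langle P\rangle\right|\le\frac{\delta}{|\operatorname{Im}\zeta|}.$$

Since $\langle P_\tau\rangle\to\langle P\rangle$ and $\delta$ is arbitrary, the Stieltjes transforms of the distributions converge. This implies convergence in distribution and completes the proof.

### B. Properties of the limit

In the massless vacuum, Eq. (5.1) gives

$$\langle W^2\rangle=\frac{1}{16\pi^4\alpha^2\,\Gamma(4+4\nu)}\int_0^\infty\omega^{3+4\nu}|\hat f(\omega)|^2d\omega. \tag{5.8}$$

For any core and sampling function, and wherever $\langle Q\rangle\neq0$, we therefore have

$$\lim_{\tau\to\infty}\tau^{4+4\nu}\Delta_Q(\tau)=\frac{\langle W^2\rangle}{\langle Q\rangle^2}\sum_iQ_i^2. \tag{5.9}$$

For the thin string with $\gamma\ne1/2$,

$$\varepsilon[h]=2\nu^2\rho^{2\nu-2},\qquad j[h]=\mp2e\nu\rho^{2\nu-1},$$

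with the upper sign for $\gamma<1/2$. Equation (5.8) then reproduces Eq. (4.2), which was derived independently.

For the Lorentzian, a mass multiplies the vacuum variance (5.8) by

$$\left[\frac{2\bar m^{1+\nu}K_{1+\nu}(2\bar m)}{\Gamma(1+\nu)}\right]^2, \tag{5.10}$$

as follows from the standard integral representation of the modified Bessel function. This factor describes the crossover from the power law to exponential decay.

The theorem applies to linear combinations of observables at different points. For $r=1$, the rescaled combination $Q'[h]\,\delta Q_\tau-Q[h]\,\delta Q'_\tau$ therefore tends to zero in mean square. *All the leading fluctuations around the string are carried by one random variable.* For example, around a thin string,

$$\delta j_\tau=\mp\frac{e\rho}{\nu}\,\delta\varepsilon_\tau+o(\tau^{-2-2\nu}). \tag{5.11}$$

At $\gamma=1/2$, the energy density instead measures $W_1+W_2$, and the current measures $W_2-W_1$.

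The variable $W$ is far from Gaussian. For the Lorentzian in the massless vacuum, put $I=\int we^{-2\omega}d\omega$. Wick's theorem gives $\langle W^2\rangle=I^2$ and

$$\langle W^3\rangle=2I\iint w(\omega)w(\omega')\,e^{-\omega-\omega'-|\omega-\omega'|}\,d\omega\,d\omega'.$$

The skewness is thus

$$\frac{\langle W^3\rangle}{\langle W^2\rangle^{3/2}}=\frac{4\,\Gamma(4+4\nu)}{\Gamma(2+2\nu)\,\Gamma(3+2\nu)}. \tag{5.12}$$

It equals $12$ at $\nu=0$ and $140$ at $\nu=1$. These values agree with the moments in Ref. [3] for two copies of $\varphi^2$ and of $\dot\varphi^2$, respectively.

For every sampling function, $W$ is bounded below. Following Ref. [13], set $Y_u=\int g\,e^{iut}O\,dt$, so that $W=\int{:}Y_u^\dagger Y_u{:}\,du/2\pi$. Use

$${:}Y_u^\dagger Y_u{:}\ge-\langle Y_u^\dagger Y_u\rangle\quad(u>0),\qquad {:}Y_u^\dagger Y_u{:}\ge-\langle Y_uY_u^\dagger\rangle\quad(u<0).$$

This gives

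$$W\ge-x_0,\qquad x_0=\frac1\pi\int w\,\chi_g\,d\omega<\infty,\qquad \chi_g(\omega)=\int_\omega^\infty|\hat g(u)|^2du. \tag{5.13}$$

For $r=1$, the limiting distribution of the *current* is therefore bounded on one side. The current operator itself has no such bound. Around a thin string, for instance, a classical solution with angular number $l$ has $j=-2ek_l|\Phi|^2/\rho$, so coherent states give arbitrarily large currents of either sign.

Finally, let $\mathcal E(\tau)$ be the infimum of $\langle\delta\varepsilon_\tau\rangle$ over states, and put $\varepsilon_h=\sum_i\varepsilon[h_i]$. Applying the argument for Eq. (5.13) to each term of $\varepsilon$ gives

$$\tau^{2+2\nu}\mathcal E(\tau)\ge-\frac1{2\pi}\int\chi_g\operatorname{tr}(d\mu^{\tau,+}+d\mu^{\tau,-}).$$

The right side tends to $-x_0\varepsilon_h$ by Eq. (5.5).

For the opposite direction, note that $W$ has zero mean and positive variance, so the bottom $-x_*$ of its spectrum is negative. By App. B, polynomial states $P|0\rangle$ approach the bottom of the spectrum of $A$, which is $-x_*\varepsilon_h$. Using the corresponding states built from $P_\tau$, we obtain

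$$-x_0\,\varepsilon_h\le\liminf_{\tau\to\infty}\tau^{2+2\nu}\mathcal E(\tau)\le\limsup_{\tau\to\infty}\tau^{2+2\nu}\mathcal E(\tau)\le-x_*\,\varepsilon_h. \tag{5.14}$$

Wherever $\varepsilon_h\ne0$, the optimal lower bound relative to the mean is thus of exact order $\tau^{-2-2\nu}$. For $\nu<1$, it decays more slowly than the $\tau^{-4}$ of the Minkowski inequality [15].

### C. Fixed temperature

Now keep $m$ and $\beta<\infty$ fixed, and consider the thin string with any $\alpha$ and $\gamma$. This includes the thermal case $\gamma=0$, $\alpha=1/2$ of Ref. [7]. The measures (2.5) have the densities $S(\pm\omega)/|1-e^{-\beta\omega}|$, where

$$S(\omega)=\frac{p}{8\pi^2\alpha}\sum_l\int_0^\pi\mathbf x_l\mathbf x_l^\dagger\sin\vartheta\,d\vartheta,\qquad p=(\omega^2-m^2)_+^{1/2}. \tag{5.15}$$

Here $\mathbf x_l$ is the column $X$ evaluated on the mode $J_{\nu_l}(p\rho\sin\vartheta)\,e^{il\phi+ipz\cos\vartheta-i\omega t}$.

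We have $|J_\sigma(y)|\le\min[1,(y/2)^\sigma/\Gamma(1+\sigma)]$ and $yJ_\sigma'=\sigma J_\sigma-yJ_{\sigma+1}$. The densities are therefore locally bounded, and continuous for $\omega\neq0$. They grow at most polynomially as $\omega\to+\infty$ and decay exponentially as $\omega\to-\infty$.

For $n\ge2$, the $n$th cumulant of $\delta Q_\tau$ is a sum over cycles with vertex factors $\hat f(\tau\xi_1)\cdots\hat f(\tau\xi_n)$. Take as variables $\xi_1,\dots,\xi_{n-1}$ and one line frequency $\omega$. Every line frequency lies within $\sum|\xi_i|$ of $\omega$ or of $-\omega$, according to the direction in which the cycle traverses that line. Both directions occur.

The product of the densities is thus bounded by $(1+|\omega|)^{-2}$ times a polynomial in the $|\xi_i|$. Rescaling the $\xi_i$ shows that the cumulant is $O(\tau^{1-n})$. For $n=2$, dominated convergence gives

$$\lim_{\tau\to\infty}\tau\langle\delta Q_\tau^2\rangle=\frac\pi2\int f^2dt\int_{-\infty}^\infty\frac{\operatorname{tr}\{[MS(\omega)]^2\}}{\sinh^2(\beta\omega/2)}\,d\omega. \tag{5.16}$$

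This limit is strictly positive for both $\varepsilon$ and $j$. All higher cumulants of $\sqrt\tau\,\delta Q_\tau$ vanish in the limit. Since a Gaussian is determined by its moments, $\sqrt\tau\,\delta Q_\tau$ converges in distribution to the centred Gaussian with variance (5.16). In particular, $\Delta_j$ and $\Delta_\varepsilon$ decay as $1/\tau$ when the means are non-zero.

## VI. DISCUSSION

The values of $\Delta$ of order unity found in Ref. [7] describe a subtracted quantity at a single point. For time-averaged observables with non-zero mean, $\Delta$ tends to zero. In the massless vacuum with non-integer flux, the rate is fixed by the total flux and deficit angle, and the core enters the leading fluctuations only through the static solutions $h_i$. These fluctuations stay strongly non-Gaussian however long the average is taken, unlike those at a fixed temperature.

Some questions remain open. We have treated integer flux only for the thin string. We have not found the density of $W$ in closed form, nor shown that the two limits in Eq. (5.14) coincide. It would also be useful to know how the fluctuations (5.3) feed back on the metric.

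## APPENDIX A: EVALUATING THE TWO-POINT FUNCTION AT LOW FREQUENCIES

We derive Eqs. (2.7) and (2.8) by reducing the resolvent equation to the core. Throughout, $\gamma\neq0$.

Let $V$ be the space of restrictions to $\Sigma_0$ of the form domain of $\mathcal H$, with $\|u\|_V^2=\int_{\Sigma_0}(|Du|^2+|u|^2)$. Let $u_l$ be the Fourier coefficients of $u$ on the circle $\rho=R$. The trace theorem gives $\sum\nu_l|u_l|^2\le C\|u\|_V^2$.

Take a smooth source $\mathcal F$ supported in the regular part of the interior of $\Sigma_0$. Let $u=(\mathcal H-q^2)^{-1}\mathcal F$, with $q$ in the open first quadrant. Outside the core,

$$u=\sum_lu_le^{il\phi}\,\frac{H_{\nu_l}(q\rho)}{H_{\nu_l}(qR)},$$

where $H_\sigma$ is the Hankel function of the first kind. Integrating by parts over the exterior gives, for all $y\in V$,

$$\mathfrak b_q(y,u)\equiv\int_{\Sigma_0}\left(\overline{Dy}\cdot Du-q^2\bar yu\right)+2\pi\alpha\sum_l\left[\nu_l-\varrho_{\nu_l}(qR)\right]\bar y_lu_l=\langle y,\mathcal F\rangle, \tag{A1}$$

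where

$$\varrho_\sigma(x)=\frac{xH_{\sigma-1}(x)}{H_\sigma(x)}=\sigma+\frac{xH_\sigma'(x)}{H_\sigma(x)}.$$

We first show that $\varrho_\sigma(x)\to0$ as $x\to0$ in the closed first quadrant, uniformly for $\sigma\ge\nu$. For $\sigma\in[\nu,\nu+1]$, the small-argument expansions give $|\varrho_\sigma|\le C|x|^{\min(2\nu,2)}\,\big|\ln|x|\big|$. The recurrence relation for Hankel functions reads

$$\varrho_{\sigma+1}=\frac{x^2}{2\sigma-\varrho_\sigma}.$$

If $|\varrho_\sigma|\le\delta<\nu$ and $|x|^2\le\nu\delta$, then $|\varrho_{\sigma+1}|\le\delta$. The claim follows by induction.

Consequently $\mathfrak b_q$ extends to a norm-continuous family of bounded forms on $V$, for small $q$ in the closed quadrant. The form $\mathfrak b_0$ is coercive. Indeed, $|\nabla|u||\le|Du|$, and the Poincaré inequality with a boundary term, applied to $|u|$, gives

$$\int_{\Sigma_0}|u|^2\le C\left(\int_{\Sigma_0}|Du|^2+\sum_l|u_l|^2\right)\le C\,\mathfrak b_0(u,u).$$

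The last step uses $\nu_l\ge\nu>0$. By the Lax–Milgram theorem, Eq. (A1) has a unique solution that depends continuously on $q$ up to the real axis and the origin. The spectral measure is therefore absolutely continuous near zero.

For real $x>0$, the Wronskian gives $\operatorname{Im}\varrho_\sigma(x)=2/(\pi|H_\sigma(x)|^2)$. Setting $y=u$ in Eq. (A1) and using Stone's formula, we obtain

$$\frac{\langle\mathcal F,E(d\lambda)\mathcal F\rangle}{d\lambda}=\frac1\pi\operatorname{Im}\langle\mathcal F,u\rangle=\frac{4\alpha}{\pi}\sum_l\frac{|u_l|^2}{|H_{\nu_l}(qR)|^2},\qquad \lambda=q^2.$$

Define $\psi_l(q)\in V$ by $\mathfrak b_q(\psi_l,y)=y_l$ for all $y\in V$. Then $u_l=\langle\psi_l,\mathcal F\rangle$, so that

$$\frac{E(d\lambda;x,x')}{d\lambda}=\frac{4\alpha}{\pi}\sum_l\frac{\psi_l(x)\,\overline{\psi_l(x')}}{|H_{\nu_l}(qR)|^2}. \tag{A2}$$

The $\psi_l(q)$ are bounded in $V$ uniformly in $l$ and $q$. They solve $(D_jD^j+q^2)\psi_l=0$ in the interior, and each tends to $\psi_l(0)$ in $V$ as $q\to0$. By interior elliptic estimates, the same bounds and convergence hold for their values and derivatives at regular points.

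Only the terms with $\nu_l=\nu$ contribute at leading order. To see this, choose $x_1$ such that $|\varrho_\sigma(x)|\le\delta$ for $x\le x_1$. Integrating the logarithmic derivative of $|H_\sigma|$ gives

$$|H_\sigma(x)|\ge|H_\sigma(x_1)|\,(x_1/x)^{\sigma-\delta}.$$

Nicholson's formula (Ref. [16], Sec. 13.73) implies $|H_\sigma(x_1)|\ge|H_0(x_1)|$. Take $\delta$ smaller than the gap between $\nu$ and the next value of $\nu_l$. The terms with $\nu_l>\nu$ then sum to $o(q^{2\nu})$.

For $\nu_l=\nu$, Green's formula shows that a solution of the form (2.6) is characterized by

$$\mathfrak b_0(h,y)=4\pi\alpha\nu R^\nu\,y_l\qquad\text{for all }y\in V.$$

Hence it exists, is unique, and equals $4\pi\alpha\nu R^\nu\psi_l(0)$ in the core. Substituting this and $|H_\nu(x)|\simeq\pi^{-1}\Gamma(\nu)(2/x)^\nu$ in Eq. (A2) gives Eq. (2.7).

Finally, elliptic regularity and Sobolev's inequality bound the value and first derivatives of $u$ at a regular point by $C\|(1+\mathcal H)^2u\|$. Therefore $\int(1+\lambda)^{-4}\operatorname{tr}E(d\lambda)<\infty$. Together with Eq. (2.7), this gives Eq. (2.8).

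## APPENDIX B: SELF-ADJOINTNESS OF THE LIMITING OPERATOR

We show that $A=\sum_iQ_iW_i$ is essentially self-adjoint on the space $\mathcal D$ generated from $|0\rangle$ by polynomials in the smeared fields of Sec. V A. The passage from one particle to Fock space is standard for quadratic operators [17]. The one-particle step uses the usual parametrix for hypoelliptic symbols [18].

Represent the field as

$$O(t)=\int\sqrt{w(\omega)}\left[a(\omega)e^{-i\omega t}+b^\dagger(\omega)e^{i\omega t}\right]d\omega$$

in the Fock space over two copies of $L^2(\{w>0\})$. At finite temperature, $w$ extends to negative frequencies, where it decays exponentially. The space $\mathcal D$ consists of the finite-particle vectors built from one-particle functions in $\mathcal D_1=\sqrt w\,C_c^\infty$.

We have $W=T+\Pi+\Pi^\dagger$. The operator $\Pi^\dagger$ creates a pair with the square integrable wave function $\sqrt{w(\omega)w(\omega')}\,\hat f(\omega+\omega')$. The operator $T$ is the second quantization, for both species, of

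$$K(\omega,\omega')=\sqrt{w(\omega)}\,\hat f(\omega-\omega')\sqrt{w(\omega')}.$$

For a one-particle function $\psi$, put $u(t)=\int\sqrt w\,\psi\,e^{-i\omega t}d\omega$. On $\mathcal D_1$ we have $\langle\psi,K\psi\rangle=\int f|u|^2dt\ge0$. Thus $K$ is essentially self-adjoint if $K^*\psi=-\psi$ has no non-zero solution in $L^2$ (Ref. [14], Theorem X.26).

Let $\psi$ be a solution. Then $u$ lies in the Sobolev space $H^{-\nu-1/2}$, and

$$\widehat{fu}+\frac{\hat u}{2\pi w}=0\qquad\text{where }w>0. \tag{B1}$$

Choose a smooth positive function $\Lambda(\omega)$ that equals $1/(2\pi w)$ for $\omega\ge\bar m+1$ and is constant for $\omega\le0$. Let $\mathfrak a(t,\omega)=f(t)+\Lambda(\omega)$, and let $\operatorname{Op}(\mathfrak a)$ be the pseudodifferential operator with this symbol.

By Eq. (B1), the Fourier transform of $\operatorname{Op}(\mathfrak a)u$ vanishes for $\omega\ge\bar m+1$. On the remaining half-line, it is square integrable against every polynomial weight, because $\hat f$ decreases rapidly and so does $w$ at $-\infty$. Hence $\operatorname{Op}(\mathfrak a)u$ lies in every Sobolev space.

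Write $\langle\omega\rangle=(1+\omega^2)^{1/2}$. We have $\mathfrak a\ge C^{-1}\langle\omega\rangle^{-1-2\nu}$. Equation (3.1) gives $|f^{(n)}|\le Cf^\theta\le C\,\mathfrak a\,\mathfrak a^{\theta-1}$. Choosing $(1+2\nu)(1-\theta)=1/2$, we find, for $n\ge1$ and uniformly in $t$,

$$|\partial_t^n\mathfrak a|\le C_n\,\mathfrak a\,\langle\omega\rangle^{1/2},\qquad |\partial_\omega^n\mathfrak a|\le C_n\,\mathfrak a\,\langle\omega\rangle^{-n}. \tag{B2}$$

The mixed derivatives vanish. It follows that $1/\mathfrak a$ belongs to the symbol class $S^{1+2\nu}_{1,1/2}$, and that $\partial_\omega^n(1/\mathfrak a)\,\partial_t^n\mathfrak a$ belongs to $S^{-n/2}_{1,1/2}$.

The composition formula for these classes [18] gives

$$\operatorname{Op}(1/\mathfrak a)\operatorname{Op}(\mathfrak a)=1+\mathcal R,$$

where $\mathcal R$ has order $-1/2$ and so maps $H^s$ into $H^{s+1/2}$ for every $s$. Iterating $u=\operatorname{Op}(1/\mathfrak a)\operatorname{Op}(\mathfrak a)u-\mathcal Ru$ shows that $u$ lies in every Sobolev space. Plancherel's theorem now applies, and $-\|\psi\|^2=\int f|u|^2dt\ge0$. Therefore $\psi=0$.

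It follows that $\sum_iQ_iT_i$ is essentially self-adjoint on each $n$-particle sector of $\mathcal D$ (Ref. [14], Theorem VIII.33). Denote its closure there by $T^{(n)}$, and let $\Pi$ now stand for $\sum_iQ_i\Pi_i$. Between the sectors $n+2$ and $n$, the norm of $\Pi$ is at most $C(n+2)$.

Suppose that $A^*\Psi=\pm i\Psi$. Each component $\Psi_n$ then lies in the domain of $T^{(n)}$, and

$$T^{(n)}\Psi_n+\Pi\Psi_{n+2}+\Pi^\dagger\Psi_{n-2}=\pm i\Psi_n.$$

Take the scalar product with $\Psi_n$, sum over $n\le N$, and keep the imaginary part. All but the boundary terms on the left cancel, leaving

$$\sum_{n\le N}\|\Psi_n\|^2\le C(N+2)\sum_{n=N-1}^{N+2}\|\Psi_n\|^2.$$

Since $\sum_n\|\Psi_n\|^2<\infty$, the right side tends to zero along a subsequence. Hence $\Psi=0$, and $A$ is essentially self-adjoint on $\mathcal D$. In particular, $(A-\zeta)\mathcal D$ is dense for every non-real $\zeta$, as used in Eq. (5.7).
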